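\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{nota}{Notation}
\newtheorem{prob}{Problem}
\newtheorem{case}{Case}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\var}{var}

\title{Balanced Steinhaus triangles of all large admissible sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Molluzzo asked whether a balanced Steinhaus triangle modulo $m$ of size $n$ exists whenever $m$ divides $n(n+1)/2$. We prove that the answer is positive for every modulus $m$ as soon as $n\ge C_\varepsilon m^{4+\varepsilon}$. Each modulus therefore has only finitely many exceptions. In the same range, we show that the number of balanced triangles is asymptotic to $m^{n+m/2}\left(\pi n(n+1)\right)^{-(m-1)/2}$. Both results follow from a local limit theorem, uniform in $m$, for the multiplicities of the residues in a random Steinhaus triangle.
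\end{abstract}

\tableofcontents

\section{Introduction}

We write $\Z_m=\Z/m\Z$ and $\N=\{0,1,2,\ldots\}$. The elements of
$$
T_n=\left\{(i,j)\in\N^2\ \middle|\ i+j<n\right\}
$$
are called \emph{cells}. There are $t_n=n(n+1)/2$ of them.

\begin{defn}[Steinhaus triangles]
A family $\nabla=(a_c)_{c\in T_n}$ with values in $\Z_m$ is a \emph{Steinhaus triangle modulo $m$ of size $n$} if
$$
a_{i+1,j}=a_{i,j}+a_{i,j+1}\quad\text{whenever }(i+1,j)\in T_n.
$$
Its \emph{multiplicity function} is $\mf_\nabla(y)=\#\{c\in T_n\mid a_c=y\}$. We call $\nabla$ \emph{balanced} when $\mf_\nabla$ is constant on $\Z_m$.
\end{defn}

A balanced triangle can exist only if $m$ divides $t_n$. Such a size $n$ is called \emph{admissible}. The converse question goes back to Steinhaus \cite{St} for $m=2$ and to Molluzzo \cite{Mo} in general.

\begin{prob}[Molluzzo]\label{prob:M}
Is every admissible size the size of a balanced Steinhaus triangle modulo $m$?
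\end{prob}

The answer is known to be positive for $m=2$ \cite{Ha}, for $m=4$ \cite{CE}, for the powers of $3$ \cite{C08}, and for $m\in\{5,7\}$. It is negative for $(m,n)=(15,5)$ and $(21,6)$, so some small sizes have to be excluded. References for these last results are given in the introduction of \cite{C25}.

For general moduli, earlier work provides special congruence classes of sizes. Chappelon constructed balanced triangles for odd $m$ when $n\equiv0\pmod m$ or $n\equiv-1\pmod{3m}$ \cite{C11}, and recently for every $m$ when $n\equiv 0\pmod{12m}$ \cite{C25}. If $m$ is even and has $\omega$ distinct prime factors, the admissible sizes form $2^\omega$ classes modulo $2m$ \cite{C08}. The main theorem of \cite{C25} thus reaches one admissible size out of $6\cdot2^\omega$. We reach all of them beyond a polynomial threshold.

\begin{thm}\label{thm:exist}
For every $\varepsilon>0$, there is a constant $C_\varepsilon$ with the following property. For all $m\ge1$ and all $n\ge C_\varepsilon m^{4+\varepsilon}$, there is a Steinhaus triangle modulo $m$ of size $n$ in which any two multiplicities differ by at most $1$. In particular, for such $n$, a balanced triangle exists if and only if $m$ divides $t_n$.
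\end{thm}

For $m=2$, the first assertion is known for all $n$ \cite{C17}. Our proof counts the triangles with a prescribed multiplicity function. A \emph{profile} is a function $\mu:\Z_m\to\N$ with $\sum_y\mu(y)=t_n$. Put
$$
M(\mu)=\frac{t_n!}{m^{t_n}\prod_y\mu(y)!}\qquad\text{and}\qquad
\Gamma=\frac{m^{m/2}}{(2\pi t_n)^{(m-1)/2}}.
$$
Thus $M(\mu)$ is the probability that $t_n$ independent uniform residues have profile $\mu$, and $\Gamma$ is the Stirling approximation of its largest value. If $m$ is even and $n+2$ is a power of $2$, let $\kappa(\mu)=2$ or $0$ according as $\sum_y y\mu(y)$ is even or odd. In all other cases, let $\kappa(\mu)=1$.

\begin{thm}\label{thm:llt}
Let $0<\varepsilon<1/8$, let $n$ be large enough in terms of $\varepsilon$, and let $2\le m\le n^{1/4-2\varepsilon}$. If $\nabla$ is uniformly distributed among the $m^n$ Steinhaus triangles modulo $m$ of size $n$, then
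$$
\P(\mf_\nabla=\mu)=\kappa(\mu)M(\mu)+O\!\left(n^{-\varepsilon/3}\,\Gamma\right),
$$
uniformly in $m$ and in the profile $\mu$. If $m$ divides $t_n$, the number of balanced triangles is
$$
\left(1+O\!\left(n^{-\varepsilon/3}\right)\right)\frac{m^{n+m/2}}{\left(\pi n(n+1)\right)^{(m-1)/2}}.
$$
\end{thm}

Unlike those of \cite{C11,C25}, our proof is not constructive, and it says nothing about sizes below the threshold.

Proving existence through a local limit theorem is the strategy of Kuperberg, Lovett and Peled \cite{KLP}, among others. The differencing in Section~4 is a form of the Weyl--van der Corput inequality, and is related to the decoupling used for subgraph counts by Berkowitz \cite{Be} and by Sah and Sawhney \cite{SS}. For $m=2$, a random Steinhaus triangle is a finite piece of Ledrappier's dynamical system. Central limit theorems for such systems in prime characteristic are due to Cohen and Conze \cite{CC}. We do not use the results of these four papers.

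Section~2 collects elementary facts on random triangles. We then study the Fourier transform $\E\prod_c g(a_c)$ of the law of $\mf_\nabla$, where $g$ maps $\Z_m$ to the unit circle. It is evaluated in Section~3 when $g$ is almost constant, and bounded in Section~4 when $g$ is far from every character. The two theorems are deduced in Section~5. Section~6 gives an explicit family of small balanced triangles and describes what is left open.

\section{Preliminaries}

We assume that $m\ge2$ and $n\ge3$ until the end of Section~5. All implied constants are absolute.

\begin{nota}[Functions on $\Z_m$]
Let $e_m(y)=\exp(2\pi\ii y/m)$. For $f:\Z_m\to\mathbb C$, put
$$
\hat f(\xi)=\frac1m\sum_yf(y)e_m(-\xi y),\qquad
\|f\|^2=\frac1m\sum_y|f(y)|^2=\sum_\xi|\hat f(\xi)|^2,
$$
and $\var f=\|f-\hat f(0)\|^2$. Note that $\max|f|\le\sqrt m\,\|f\|$. We call $f$ \emph{centered} if $\hat f(0)=0$. A \emph{phase} is a function $g$ with $|g|=1$ everywhere. It satisfies $\var g=1-|\hat g(0)|^2$.
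\end{nota}

\begin{nota}[The random triangle]
Let $x_0,\ldots,x_{n-1}$ be independent and uniform in $\Z_m$, and let $\nabla=(a_c)$ be the triangle with this first row, so that
\begin{equation}\label{eq:entry}
a_{i,j}=\sum_{b=0}^i\binom ib x_{j+b}.
\end{equation}
The interval $[j,i+j]$ is the \emph{window} of the cell $(i,j)$. Let $\F_k$ be the $\sigma$-algebra generated by $x_0,\ldots,x_k$, which is trivial for $k<0$.
\end{nota}

For $1\le I\le n$, let $\U_I$ be the additive group of Steinhaus triangles $u$ such that $u_{i,j}=0$ whenever $i\ge I$.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}[i)]
\item For each $k$, the entries $a_{i,j}$ with $i+j=k$ are independent and uniform.
\item If $f,f'$ are centered, then $\E[f(a_{i,j})\mid\F_{i+j-1}]=0$, and $\E[f(a_c)f'(a_{c'})]=0$ for $c\neq c'$.
\item Let $j+I\le n$. The map $(x_j,\ldots,x_{j+I-1})\mapsto(a_{0,j},\ldots,a_{I-1,j})$ is a bijection of $\Z_m^I$, and $u\mapsto(u_{0,j},\ldots,u_{I-1,j})$ is a bijection from $\U_I$ to $\Z_m^I$.
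\end{enumerate}
\end{lem}

\begin{proof}
In \eqref{eq:entry}, the variables at the two ends of the window have coefficient $1$. This gives i) and the first part of iii) by triangularity, and also the first part of ii). Of two distinct windows, one has an end outside the other, and averaging over that variable gives the rest of ii). Finally, $\nabla\in\U_I$ means that $\sum_b\binom Ibx_{k+b}=0$ for $0\le k<n-I$. This recurrence can be solved uniquely in both directions from any $I$ consecutive terms.
\end{proof}

For $s\in\Z_m$, we use the non-negative weight
\begin{equation}\label{eq:w}
w_s=m\,\one\Big[\sum_{c}a_c=s\Big]=\sum_{\xi\in\Z_m}e_m(-\xi s)\prod_{c}e_m(\xi a_c).
\end{equation}

\begin{lem}\label{lem:sum}
We have $\E[w_s\mid\F_{n-3}]\le2$ for all $s$. If $\mu$ is a profile and $s=\sum_yy\mu(y)$, then $\E w_s=\kappa(\mu)$.
\end{lem}

\begin{proof}
Let $P_{i,j}=X^j(1+X)^i$. By \eqref{eq:entry}, the coefficient of $x_k$ in $a_c$ is that of $X^k$ in $P_c$. Since $\sum_{i+j=r-1}P_{i,j}=(1+X)^r-X^r$, summing over $1\le r\le n$ gives
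$$
\sum_ca_c=\sum_{k=0}^{n-1}\left(\binom{n+1}{k+1}-1\right)x_k .
$$
The last two coefficients are $t_n-1$ and $n$, and their greatest common divisor divides $n(n+1)-2(t_n-1)=2$. Given $\F_{n-3}$, the sum is therefore uniform on a coset of a subgroup of index at most $2$. This proves the first claim.

The sum itself is uniform on $\Z_m$, unless $m$ and all the coefficients are even, in which case it is uniform on $2\Z_m$. By Lucas' theorem, all the coefficients are even exactly when $n+2$ is a power of $2$.
\end{proof}

We recall two classical inequalities for a sum $S$ of $N$ independent real random variables \cite[Chapter~2]{BLM}. If they have mean $0$, variance at most $1$ and absolute value at most $b$, Bernstein's inequality gives
$$
\P(|S|\ge y)\le2\exp\left(-\frac{y^2}{2N+2by/3}\right).
$$
If they take values in $[0,b]$, Hoeffding's inequality gives $\P(S\le\E S-y)\le\exp(-2y^2/(Nb^2))$.

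\section{Almost constant phases}

In this section, $n$ exceeds a sufficiently large absolute constant, and $q$ is a real number such that
\begin{equation}\label{eq:q}
q\ge\log^2n\qquad\text{and}\qquad q^3\left(m+q\log^4n\right)\le n.
\end{equation}
We put $\rho=\sqrt q/(n\log n)$. The next theorem says that almost constant phases of the entries behave as if they were independent.

\begin{thm}\label{thm:major}
Let $0<\delta\le\rho/4$, and let $(g_c)_{c\in T_n}$ be phases with $\var g_c\le\delta^2$. Then, for all $s\in\Z_m$,
\begin{equation}\label{eq:major}
\E\Big[w_s\prod_cg_c(a_c)\Big]=\big(\E w_s+O(\delta/\rho)\big)\prod_c\hat g_c(0)+O\big(e^{-q/4}\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:upper}
\E\prod_cg_c(a_c)=O\Big(\exp\Big(-\frac12\sum_c\var g_c\Big)+e^{-q/4}\Big).
\end{equation}
\end{thm}

We need three lemmas. The first two bound real exponential moments by a martingale argument. The third passes to complex values by a positivity argument.

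For the first two, fix real centered functions $(h_c)_{c\in T_n}$ with $\|h_c\|\le1$, and put
$$
S_k=\sum_{i+j=k}h_{i,j}(a_{i,j}),\qquad Y_{k,d}=\E\left[S_k^2\mid\F_{k-d}\right],\qquad V_d=\sum_{k=0}^{n-1}Y_{k,d},
$$
for $0\le k<n$ and $1\le d\le n$. By Lemma~\ref{lem:basic}, the $S_k$ are martingale differences, and $V_n$ is the constant
$$
V=\sum_c\|h_c\|^2\le n^2.
$$
Let $\D$ consist of $1$ and of the powers, smaller than $n$, of the primes dividing $m$. Then $|\D|=O(\log^2n)$.

\begin{lem}\label{lem:gaps}
If $1\le d<n$ and $d\notin\D$, then $V_d=V_{d+1}$.
\end{lem}

\begin{proof}
For $P=\sum_{l<n}p_lX^l\in\Z_m[X]$, let $\chi_P=e_m(\sum_lp_lx_l)$. For $P\ne0$, the conditional expectation $\E[\chi_P\mid\F_l]$ is $\chi_P$ if $\deg P\le l$, and $0$ otherwise. Now $S_k^2$ is a linear combination of the $\chi_P$ with $P=\xi P_c+\xi'P_{c'}$, where $c,c'$ lie on the antidiagonal $i+j=k$. It suffices to show that such a $P$, if non-zero, has degree $k$ or degree $k-d$ with $d\in\D$.

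The degree is $k$ if $\xi+\xi'\ne0$. Otherwise, after exchanging $c$ and $c'$ if necessary,
$$
P=\xi X^j(1+X)^i\big((1+X)^r-X^r\big),\qquad\xi\ne0,\quad r\ge1,\quad i+j+r=k.
$$
Its degree is $k-d$, where $d$ is the least positive integer with $\xi\binom rd\ne0$ in $\Z_m$. For $0<b<d$, we have
$$
\binom db\,\xi\binom rd=\binom{r-b}{d-b}\,\xi\binom rb=0 .
$$
Hence a prime factor $p$ of the additive order of $\xi\binom rd$ divides $m$ and all the $\binom db$ with $0<b<d$. By Lucas' theorem, $d$ is $1$ or a power of $p$.
\end{proof}

\begin{lem}\label{lem:real}
There is an event $\G$, of probability at least $1-e^{-q/2}$, such that:
\begin{enumerate}[i)]
\item on $\G$, we have $\left|\sum_ch_c(a_c)^2-V\right|\le4n^2/q$;
\item for all $s\in\Z_m$ and all real $\lambda$ with $|\lambda|\le\sqrt q/n$,
$$
\E\Big[\one_\G\,w_s\exp\Big(\lambda\sum_ch_c(a_c)\Big)\Big]=O\big(e^{\lambda^2V/2}\big).
$$
\end{enumerate}
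\end{lem}

\begin{proof}
Put $B=17nq$ and $\tau=q/\sqrt n$. By \eqref{eq:q}, we have $\tau\le1/q$ and $\tau|\D|=O(1/q)$. Let $\G$ be the event on which the following three conditions hold.
\begin{enumerate}[(a)]
\item For all $-1\le l<k<n$, we have $\P\left(|S_k|>4\sqrt{nq}\mid\F_l\right)\le e^{-q}$.
\item For all $k$, we have $\big|\sum_{i+j=k}\left(h_{i,j}(a_{i,j})^2-\|h_{i,j}\|^2\right)\big|\le4\sqrt{mnq}$.
\item For all $d\in\D$, we have $\sum_k\min(Y_{k,d},B)\le(1+\tau)V_{d+1}+qB/\tau$.
\end{enumerate}

We first bound the probability of failure. The functions $h_c$ and $(h_c^2-\|h_c\|^2)/\sqrt m$ are centered, have norm at most $1$, and are bounded by $\sqrt m$. Since $mq\le n$, Lemma~\ref{lem:basic} and Bernstein's inequality show that the sum of either family along an antidiagonal exceeds $4\sqrt{nq}$ in absolute value with probability at most $2e^{-3q}$. So (b) fails with probability at most $2ne^{-3q}$. By Markov's inequality, (a) fails with probability at most $2n^2e^{-2q}$.

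For (c), we use a standard supermartingale, as in Freedman \cite{Fr}. Fix $d$ and let $Y'_k=\min(Y_{k,d},B)$. By convexity, and since $e^\tau-1\le\tau(1+\tau)$,
$$
\E\big[e^{\tau Y'_k/B}\mid\F_{k-d-1}\big]\le1+\frac{e^\tau-1}{B}Y_{k,d+1}\le\exp\Big(\frac{\tau(1+\tau)}BY_{k,d+1}\Big).
$$
Hence $\exp\big(\frac\tau B(\sum_kY_k'-(1+\tau)V_{d+1})\big)$ has mean at most $1$, and (c) fails with probability at most $|\D|e^{-q}$. As $q\ge\log^2n$, the three failure probabilities add up to at most $e^{-q/2}$.

Assertion i) follows from (b), because $mq^3\le n$.

On $\G$, condition (a) gives $Y_{k,d}\le16nq+mn^2e^{-q}\le B$. Thus (c) reads
$$
V_d\le(1+\tau)V_{d+1}+17\tau n^2\qquad(d\in\D).
$$
Together with Lemma~\ref{lem:gaps}, this yields
\begin{equation}\label{eq:V1}
V_1\le(1+\tau)^{|\D|}\left(V+17\tau|\D|n^2\right)\le V+O(n^2/q).
\end{equation}

For $l=k-1$, the probability in (a) is a multiple of $1/m$, so it vanishes on $\G$. At a point of $\G$, we therefore have $|\lambda S_k|\le4\tau\le4/q$, and this remains true if the value of $x_k$ is changed. Since $e^y\le1+y+\frac12y^2(1+|y|)$ for $|y|\le1$, we obtain on $\G$ that
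$$
W_k:=\E\big[e^{\lambda S_k}\mid\F_{k-1}\big]\le\exp\Big(\frac{\lambda^2}2\Big(1+\frac4q\Big)Y_{k,1}\Big).
$$
Let $Z=\prod_{k\le n-3}e^{\lambda S_k}/W_k$. By \eqref{eq:V1} and $\lambda^2n^2\le q$, we have on $\G$
$$
\exp\Big(\lambda\sum_kS_k\Big)\le e^2Z\prod_{k\le n-3}W_k\le Z\exp\big(\lambda^2V/2+O(1)\big).
$$
Finally, $Z$ is positive, $\F_{n-3}$-measurable and of mean $1$. So $\E[Zw_s]\le2$ by Lemma~\ref{lem:sum}, and ii) follows.
\end{proof}

The last lemma rests on the fact that the mean of a character is $0$ or $1$, which is also the source of positivity in the MacWilliams identities.

\begin{lem}\label{lem:complex}
Let $(f_c)_{c\in T_n}$ be complex centered functions with $\|f_c\|\le1/2$, and let $s\in\Z_m$. There is an event $\G$, of probability at least $1-3e^{-q/2}$, such that the polynomial
$$
\Phi(z)=\E\Big[\one_\G\,w_s\prod_c\big(1+zf_c(a_c)\big)\Big]
$$
is $O(1)$ on the complex disc $|z|\le\rho$.
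\end{lem}

\begin{proof}
Define $f_c^*$ by $\widehat{f_c^*}(\xi)=|\hat f_c(\xi)|+|\hat f_c(-\xi)|$. This function is real and centered, and $\|f^*_c\|\le1$. Let $\G$ be the intersection of the events given by Lemma~\ref{lem:real} for the three families $(\operatorname{Re}f_c)$, $(\operatorname{Im}f_c)$ and $(f_c^*)$. Write
$$
\Phi(z)=\sum_rb_rz^r,\qquad\E\Big[w_s\prod_c\big(1+zf_c(a_c)\big)\Big]=\sum_r\beta_rz^r.
$$
Define $\Phi^*$, $b_r^*$ and $\beta_r^*$ in the same way, with $w_0$ and $f_c^*$ in place of $w_s$ and $f_c$. Expand the weights by \eqref{eq:w} and the functions in Fourier series. Every character of $\Z_m^n$ has mean $0$ or $1$, so a term by term comparison gives
\begin{equation}\label{eq:maj}
|\beta_r|\le\beta_r^*\qquad\text{for all }r.
\end{equation}

Let $R=\lfloor q/(10\log n)\rfloor$. We have $|b_r-\beta_r|\le3me^{-q/2}(n^2\sqrt m)^r$, and $\rho\sqrt m\le1/q$ by \eqref{eq:q}. Hence
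\begin{equation}\label{eq:low}
\sum_{r\le R}|b_r-\beta_r|\rho^r\le6me^{-q/2}n^{2R}\le1.
\end{equation}

Now let $|z|=2\rho$. The inequality $|1+\zeta|\le\exp(\operatorname{Re}\zeta+|\zeta|^2/2)$ and Lemma~\ref{lem:real}~i) show that, on $\G$,
$$
\prod_c|1+zf_c(a_c)|\le\exp\Big(\operatorname{Re}z\sum_c\operatorname{Re}f_c(a_c)-\operatorname{Im}z\sum_c\operatorname{Im}f_c(a_c)+O(\rho^2n^2)\Big).
$$
Note that $\rho^2n^2=q/\log^2n\ge1$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:real}~ii), used with $|\lambda|\le4\rho$, give $|\Phi(z)|\le\exp(O(q/\log^2n))\le2^R$. By Cauchy's estimates,
\begin{equation}\label{eq:high}
\sum_{r>R}|b_r|\rho^r\le\sum_{r>R}2^{R-r}=1.
\end{equation}
The bounds \eqref{eq:low} and \eqref{eq:high} hold for the starred coefficients too, with the same proofs. Combining them with \eqref{eq:maj}, we get for $|z|\le\rho$ that
$$
|\Phi(z)|\le\sum_{r\le R}\beta_r^*\rho^r+2\le\Phi^*(\rho)+4.
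$$

It remains to bound $\Phi^*(\rho)$. Let $V^*=\sum_c\|f_c^*\|^2$. We have $\rho|f_c^*|\le1/q$, and $\log(1+y)\le y-y^2/2+y^3/3$ for $y>-1$. By Lemma~\ref{lem:real}~i), on $\G$,
$$
0<\prod_c\big(1+\rho f_c^*(a_c)\big)\le\exp\Big(\rho\sum_cf_c^*(a_c)-\frac{\rho^2V^*}2+O(1)\Big).
$$
So $\Phi^*(\rho)=O(1)$ by Lemma~\ref{lem:real}~ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:major}]
Write $g_c=\hat g_c(0)(1+4\delta f_c)$. Since $|\hat g_c(0)|\ge1/2$, the functions $f_c$ are centered with $\|f_c\|\le1/2$. With $\Phi$ as in Lemma~\ref{lem:complex}, the left side of \eqref{eq:major} equals
$$
\Phi(4\delta)\prod_c\hat g_c(0)+O\big(me^{-q/2}\big).
$$
The Schwarz lemma gives $\Phi(4\delta)=\Phi(0)+O(\delta/\rho)$, and $\Phi(0)=\E w_s+O(me^{-q/2})$. This proves \eqref{eq:major}. The average of $w_s$ over $s$ is $1$, and $|\hat g_c(0)|\le\exp(-\frac12\var g_c)$. Averaging \eqref{eq:major} over $s$ therefore gives \eqref{eq:upper}.
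\end{proof}

\section{Phases far from characters}

We now fix $0<\varepsilon<1/8$, take $n$ large enough in terms of $\varepsilon$, and put
$$
H=n^{1/4-\varepsilon},\qquad\delta_0=\frac{\sqrt H}n,\qquad\eta=\frac H{\sqrt n}=n^{-1/4-\varepsilon}.
$$
The letter $\gamma$ denotes a positive absolute constant, whose value may change from one occurrence to the next.

\begin{nota}[Differences]
For a phase $g$ and $\alpha\in\Z_m$, let
$$
\varphi(g)=\E\prod_{c\in T_n}g(a_c),\qquad
\delta(g)=\Big(1-\max_\xi|\hat g(\xi)|^2\Big)^{1/2},\qquad
\Delta_\alpha g(y)=g(y+\alpha)\overline{g(y)}.
$$
\end{nota}

\begin{thm}\label{thm:minor}
If $m\le H$ and $g$ is a phase with $\delta(g)\ge\delta_0$, then $|\varphi(g)|\le e^{-\gamma H}$.
\end{thm}

The idea is to compare $\nabla$ with $\nabla+u$, where $u\in\U_I$. Only the first $I$ rows survive this comparison, and distant parts of those rows are independent. Two lemmas prepare the argument.

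\begin{lem}\label{lem:delta}
Let $G$ be a phase, and let $\xi$ maximize $|\hat G(\xi)|$.
\begin{enumerate}[i)]
\item There is a constant $\zeta$ with $|\zeta|=1$ such that $\|G-\zeta e_m(\xi\,\cdot)\|\le\sqrt2\,\delta(G)$.
\item We have $\var\Delta_\alpha G\le8\delta(G)^2$ for all $\alpha$, and $\frac1m\sum_\alpha\var\Delta_\alpha G\ge\delta(G)^2$.
\item If $\var G\le1/2$, then $\delta(G)^2=\var G$.
\end{enumerate}
\end{lem}

\begin{proof}
For the best $\zeta$, the square of the norm in i) is $2-2|\hat G(\xi)|\le2\delta(G)^2$. It follows that $\Delta_\alpha G$ is within $2\sqrt2\,\delta(G)$ of the constant $e_m(\xi\alpha)$, which gives the first part of ii). The second part follows from
$$
\frac1m\sum_\alpha\big|\widehat{\Delta_\alpha G}(0)\big|^2=\sum_{\xi'}|\hat G(\xi')|^4\le|\hat G(\xi)|^2.
$$
Part iii) is immediate from Parseval's identity.
\end{proof}

Let $1\le I\le n/8$ be an integer, and let $L=\lfloor n/(4I)\rfloor$, so that $L\ge2$ and $L\ge n/(8I)$. For $0\le l<L$, put
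$$
J_l=[4Il,\,4I(l+1)-1],\qquad j_l=4Il+I.
$$
Given $u\in\U_I$ and sets $B_l\subset[j_l,j_l+2I-1]$, define
$$
\varphi_u=\E\prod_{c\in T_n}\Delta_{u_c}g(a_c),\qquad\Pi_l=\prod_{c\in C_l}\Delta_{u_c}g(a_c),
$$
where $C_l$ is the set of cells $(i,j)$ with $i<I$ whose window meets $B_l$. Let $\E_l$ denote the average over the variables $x_k$ with $k\in B_l$, the other variables being fixed.

\begin{lem}\label{lem:diff}\leavevmode
\begin{enumerate}[i)]
\item If $u=v-v'$, where $v,v'$ are independent and identically distributed in $\U_I$, then $|\varphi(g)|^2\le\E_u|\varphi_u|$.
\item For every $u\in\U_I$ and every choice of the sets $B_l$, we have $|\varphi_u|\le\prod_l\E|\E_l\Pi_l|$.
\end{enumerate}
\end{lem}

\begin{proof}
The law of $\nabla$ is invariant under the addition of a fixed Steinhaus triangle. By the Cauchy--Schwarz inequality,
$$
|\varphi(g)|^2\le\E\,\Big|\E_v\prod_cg(a_c+v_c)\Big|^2=\E_{v,v'}\,\varphi_{v-v'}.
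$$
For ii), the factors of $\varphi_u$ in the rows $i\ge I$ equal $1$. The other factors outside the sets $C_l$ have modulus $1$ and do not involve the variables indexed by the sets $B_l$. Each $\Pi_l$ only involves variables indexed by $J_l$, and these intervals are disjoint. Averaging first over the variables in the sets $B_l$ gives $|\varphi_u|\le\E\prod_l|\E_l\Pi_l|=\prod_l\E|\E_l\Pi_l|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Suppose for a moment that $\delta(\Delta_\alpha g)<\eta$ for all $\alpha$. Let $\beta(\alpha)$ be the frequency of the largest Fourier coefficient of $\Delta_\alpha g$. We have $\Delta_{\alpha+\alpha'}g(y)=\Delta_\alpha g(y+\alpha')\Delta_{\alpha'}g(y)$. By Lemma~\ref{lem:delta}~i), suitable unimodular multiples of the characters with frequencies $\beta(\alpha+\alpha')$ and $\beta(\alpha)+\beta(\alpha')$ are at distance at most $3\sqrt2\,\eta<\sqrt2$. Distinct characters are orthogonal, so these two frequencies are equal. Hence $\beta(\alpha)=\beta\alpha$ for some $\beta\in\Z_m$. This leaves three cases: some $\delta(\Delta_\alpha g)$ is at least $\eta$, or $\beta\ne0$, or $\beta=0$.

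In the first two cases, we take $I=\lceil H\rceil$ and choose a non-zero $\alpha_0\in\Z_m$. Let $v$ be uniform among the $2^I$ elements of $\U_I$ with $v_{i,0}\in\{0,\alpha_0\}$ for all $i$ (see Lemma~\ref{lem:basic}). Then $u=v-v'$ vanishes with probability $2^{-I}$. If $u\ne0$, let $i_0<I$ be the index of its last non-zero row. Consecutive entries of this row add up to $0$, so
\begin{equation}\label{eq:lastrow}
u_{i_0,j}=\pm\alpha_0\qquad\text{for all }j.
\end{equation}
By Lemma~\ref{lem:diff}~i), it is enough in these two cases to prove that $|\varphi_u|\le e^{-\gamma H}$ for each such $u\ne0$.

\begin{case}[$\delta(\Delta_{\alpha}g)\ge\eta$ for some $\alpha$]
Such an $\alpha$ is non-zero. Take $\alpha_0=\alpha$ and $B_l=\{j_l,j_l+i_0\}$. By \eqref{eq:lastrow}, the cell $(i_0,j_l)$ carries the phase $G=\Delta_{\pm\alpha}g$. Since $\Delta_{-\alpha}g(y)=\overline{\Delta_\alpha g(y-\alpha)}$, we have $\delta(G)\ge\eta$ for both signs.

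If $i_0=0$, then $\E_l\Pi_l=\hat G(0)$. If $i_0\ge1$, then $(i_0,j_l)$ is the only cell of the rows $i\le i_0$ whose window contains both elements of $B_l$. Hence, for some $b\in\Z_m$ and some phases $f,f'$ depending on the other variables,
$$
\E_l\Pi_l=\frac1{m^2}\sum_{y,y'}G(y+y'+b)f(y)f'(y')=\sum_\xi\hat G(\xi)e_m(\xi b)\hat f(-\xi)\widehat{f'}(-\xi).
$$
In both situations, $|\E_l\Pi_l|\le\max|\hat G|\le e^{-\eta^2/2}$. Therefore $|\varphi_u|\le e^{-\eta^2L/2}\le e^{-\gamma H}$.
\end{case}

\begin{case}[$\delta(\Delta_\alpha g)<\eta$ for all $\alpha$, and $\beta\ne0$]
Take $\alpha_0=1$. By Lemma~\ref{lem:delta}~i), we can write
$$
\Delta_\alpha g(y)=\zeta_\alpha\,e_m(\beta\alpha y)\,e^{\ii\theta_\alpha(y)},
$$
where $|\zeta_\alpha|=1$ and $\theta_\alpha$ is real with $\|\theta_\alpha\|\le\frac\pi2\sqrt2\,\eta\le3\eta$. After changing $\zeta_\alpha$, we may assume that $\theta_\alpha$ is centered.

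For $j_l\le k\le j_l+i_0$, the coefficient of $x_k$ in the linear form $\sum_cu_ca_c$ is
$$
\sigma_k=\sum_{i=0}^{i_0}\sum_{b=0}^i\binom ibu_{i,k-b}.
$$
Since $u$ is a Steinhaus triangle which vanishes below the row $i_0$,
$$
\sum_{d=0}^{i_0}\binom{i_0}d\sigma_{j_l+d}=\sum_{i=0}^{i_0}\sum_{b=0}^i\binom ibu_{i+i_0,\,j_l-b}=u_{i_0,j_l}=\pm1.
$$
So there is a $k\in[j_l,j_l+i_0]$ with $\beta\sigma_k\ne0$. Take $B_l=\{k\}$. Up to a factor of modulus $1$ which does not depend on $x_k$, the product $\Pi_l$ equals
$$
e_m(\beta\sigma_kx_k)\,e^{\ii\Theta},\qquad\text{where }\Theta=\sum_{c\in C_l}\theta_{u_c}(a_c).
$$
The first factor has mean $0$, and $|C_l|\le I^2$. By Lemma~\ref{lem:basic}~ii),
$$
\E|\E_l\Pi_l|\le\E\big|e^{\ii\Theta}-1\big|\le\big(\E\Theta^2\big)^{1/2}\le3\eta I\le6n^{-2\varepsilon}\le\frac12.
$$
Therefore $|\varphi_u|\le2^{-L}\le e^{-\gamma H}$.
\end{case}

\begin{case}[$\delta(\Delta_\alpha g)<\eta$ for all $\alpha$, and $\beta=0$]
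Here $\var\Delta_\alpha g<\eta^2$ for all $\alpha$. By Lemma~\ref{lem:delta}~ii), the number $\delta=\delta(g)$ satisfies $\delta_0\le\delta\le\eta$. Applying ii) to $g$, and then ii) and iii) to each $\Delta_\alpha g$, we find
\begin{equation}\label{eq:second}
\max_{\alpha,\alpha'}\var\Delta_{\alpha'}\Delta_\alpha g\le64\delta^2,\qquad
\frac1{m^2}\sum_{\alpha,\alpha'}\var\Delta_{\alpha'}\Delta_\alpha g\ge\delta^2.
\end{equation}

This time we choose
$$
I=\left\lceil\max\left(\frac{\log n}\delta,\ \frac H{10n\delta^2}\right)\right\rceil,\qquad K=I^2\delta^2,\qquad q=K\log^3n.
$$
Since $\delta_0\le\delta\le\eta$, we have $n^{1/4+\varepsilon}\le I\le n/8$. Moreover,
\begin{equation}\label{eq:K}
K\ge\log^2n\qquad\text{and}\qquad KL\ge nI\delta^2/8\ge H/80.
\end{equation}

We check that Theorem~\ref{thm:major} applies to triangles of size $N=4I$, with this $q$ and with $8\delta$ in place of $\delta$. Clearly $q\ge\log^2N$. The condition $8\delta\le\sqrt q/(4N\log N)$ amounts to $q\ge128^2K\log^2N$, which holds. Depending on which term realizes the maximum in the definition of $I$, we have $K\le4\log^2n$ or $K\le HI/n$. In both cases $K\le H$, so
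$$
q^3\left(m+q\log^4N\right)\le2K^3H\log^{16}n.
$$
In the first case, this is at most $128H\log^{22}n\le I$. In the second, it is at most $2I(H^4/n)\log^{16}n\le I$. So \eqref{eq:q} holds with $N$ in place of $n$.

Let $v$, and hence $u$, be uniform in $\U_I$, and take $B_l=[j_l,j_l+2I-1]$. For a given $l$, let $u'$ be independent of $u$ and uniform among the Steinhaus triangles whose first row vanishes outside $B_l$. Put
$$
\Psi_l(u,u')=\Big|\,\E\prod_{c\in C_l}\Delta_{u'_c}\Delta_{u_c}g(a_c)\Big|\le1,
$$
where the mean is taken over $\nabla$ only. Then $(\E|\E_l\Pi_l|)^2\le\E|\E_l\Pi_l|^2\le\E_{u'}\Psi_l$. Lemma~\ref{lem:diff}, followed by the inequalities of H\"older and Jensen, gives
\begin{equation}\label{eq:holder}
|\varphi(g)|^2\le\E_u\prod_l\left(\E_{u'}\Psi_l\right)^{1/2}\le\max_l\E_{u,u'}\Psi_l^{L/2}.
\end{equation}

Fix $l$, and let $j_l\le j<j_l+I$. The cells $(i,j)$ with $i<I$ have their windows in $B_l$. By Lemma~\ref{lem:basic}~iii), the $I$ pairs $(u_{i,j},u'_{i,j})$ are independent and uniform in $\Z_m^2$. By \eqref{eq:second} and Hoeffding's inequality, the sum of $\var\Delta_{u'_c}\Delta_{u_c}g$ over these $I$ cells is at least $I\delta^2/2$, except with probability at most $e^{-\gamma I}$. Taking all $I$ values of $j$, we get
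$$
\sum_{c\in C_l}\var\Delta_{u_c'}\Delta_{u_c}g\ge K/2,
$$
except with probability at most $Ie^{-\gamma I}$.

When this inequality holds, apply \eqref{eq:upper} to the random triangle with first row $(x_k)_{k\in J_l}$, using the phase $1$ at the cells outside $C_l$. We obtain $\Psi_l=O(e^{-K/4})$, and so $\Psi_l\le e^{-K/5}$. By \eqref{eq:K} and \eqref{eq:holder},
$$
|\varphi(g)|^2\le Ie^{-\gamma I}+e^{-KL/10}\le e^{-\gamma H}.
$$
\end{case}
\noindent The required bound thus holds in all three cases.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
The phases form a torus of dimension $m$. Let $dg$ be its Haar probability measure, and write $g^{-\mu}=\prod_yg(y)^{-\mu(y)}$. Orthogonality gives
$$
\P(\mf_\nabla=\mu)=\int\varphi(g)g^{-\mu}\,dg,\qquad M(\mu)=\int\hat g(0)^{t_n}g^{-\mu}\,dg.
$$
Let $\mathcal A$ be the set of phases with $\var g\le\delta_0^2$. Outside $\mathcal A$, we have $|\hat g(0)|^{t_n}\le e^{-t_n\delta_0^2/2}\le e^{-H/4}$. Hence
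\begin{equation}\label{eq:M}
M(\mu)=\int_{\mathcal A}\hat g(0)^{t_n}g^{-\mu}\,dg+O\big(e^{-H/4}\big).
\end{equation}

The set of phases with $\delta(g)\le\delta_0$ is the disjoint union of the $m$ translates $e_m(\xi\,\cdot)\mathcal A$. Let $s=\sum_yy\mu(y)$. We use Theorem~\ref{thm:minor} outside this union, and add the contributions of the translates by means of \eqref{eq:w}. This gives
$$
\P(\mf_\nabla=\mu)=\int_{\mathcal A}\E\Big[w_s\prod_cg(a_c)\Big]g^{-\mu}\,dg+O\big(e^{-\gamma H}\big).
$$
Take $q=n^{1/4}/\log^2n$. Then \eqref{eq:q} holds, $q\ge H$, and $\delta_0/\rho=n^{-\varepsilon/2}\log^2n\le n^{-\varepsilon/3}$. By Theorem~\ref{thm:major}, Lemma~\ref{lem:sum} and \eqref{eq:M},
$$
\P(\mf_\nabla=\mu)=\kappa(\mu)M(\mu)+O\Big(n^{-\varepsilon/3}\int_{\mathcal A}|\hat g(0)|^{t_n}\,dg+e^{-\gamma H}\Big).
$$
Since $\Gamma\ge n^{-2m}$ and $m\le n^{-\varepsilon}H$, we have $e^{-\gamma H}\le\Gamma/n$.

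We now show that the last integral is $O(\Gamma)$. The set $\mathcal A$ and the integrand are invariant under multiplication of $g$ by a unimodular constant. So we may integrate over $g=e^{\ii\theta}$ with $\theta(0)=0$ and $\theta(y)\in(-\pi,\pi]$, against the measure $d\theta/(2\pi)^{m-1}$. On $\mathcal A$, we have $|g(y)-1|\le2\sqrt m\,\delta_0$, and so $|\theta(y)|\le\pi\sqrt m\,\delta_0$. Therefore
$$
\var g=\frac1{m^2}\sum_{y,y'}\big(1-\cos(\theta(y)-\theta(y'))\big)\ge\big(1-O(m\delta_0^2)\big)\var\theta.
$$
As a quadratic form in $\theta(1),\ldots,\theta(m-1)$, the variance $\var\theta$ has determinant $m^{-m}$. Since $|\hat g(0)|^{t_n}\le\exp(-\frac12t_n\var g)$ and $m^2\delta_0^2=o(1)$, a Gaussian integration gives
$$
\int_{\mathcal A}|\hat g(0)|^{t_n}\,dg\le\big(1-O(m\delta_0^2)\big)^{-(m-1)/2}\,\Gamma=O(\Gamma).
$$
This proves the first assertion.

If $|\mu(y)-t_n/m|<1$ for all $y$, Stirling's formula gives
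\begin{equation}\label{eq:stirling}
M(\mu)=\big(1+O(m^2/t_n)\big)\Gamma.
\end{equation}
When $n+2$ is a power of $2$, the number $t_n$ is odd, so it has no even divisor. Thus $\kappa(\mu)=1$ whenever $m$ divides $t_n$. The second assertion follows by taking $\mu$ constant and multiplying by $m^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The case $m=1$ is trivial. Define $\varepsilon'\in(0,1/8)$ by $1/4-2\varepsilon'=1/(4+\varepsilon)$. If $C_\varepsilon$ is large enough, Theorem~\ref{thm:llt} applies with the parameter $\varepsilon'$.

Write $t_n=km+r$ with $0\le r<m$. If $r=0$, the number of balanced triangles is positive. If $r>0$, consider the two profiles which equal $k+1$ on $\{0,\ldots,r-1\}$ and on $\{0,\ldots,r-2\}\cup\{r\}$ respectively, and $k$ elsewhere. Their sums $\sum_yy\mu(y)$ differ by $1$, so one of them satisfies $\kappa(\mu)\ge1$. By Theorem~\ref{thm:llt} and \eqref{eq:stirling}, it occurs with positive probability.
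\end{proof}

\section{Small sizes}

For odd $m$, some sizes below the threshold can be treated explicitly. The triangles below have the interlaced arithmetic structure introduced in \cite{C11}. The class which they add to those of \cite{C11} is $n\equiv-1\pmod m$, $n\equiv1\pmod 3$.

\begin{prop}\label{prop:explicit}
Let $m$ be an odd divisor of $n$ or of $n+1$, and suppose that $3\nmid n$. Then there is a balanced Steinhaus triangle modulo $m$ of size $n$.
\end{prop}

\begin{proof}
For $(i,j)\in T_n$, let $k=n-1-i-j$ and define the integer
$$
b_{i,j}=\begin{cases}
j-k&\text{if }j-k\equiv0\pmod3,\\
i-j&\text{if }j-k\equiv1\pmod3,\\
k-i&\text{if }j-k\equiv2\pmod3.
\end{cases}
$$
For $k\ge1$, the sum $b_{i,j}+b_{i,j+1}+b_{i+1,j}$ equals, in these three cases respectively,
$$
\begin{aligned}
&(j-k)+(k-1-i)+(i+1-j),\\
&(i-j)+(j-k+2)+(k-i-2),\\
&(k-i)+(i-j-1)+(j-k+1).
\end{aligned}
$$
All three sums vanish, so $a_{i,j}=(-1)^ib_{i,j}$ defines a Steinhaus triangle. Exchanging $j$ and $k$ changes the sign of $b_{i,j}$. Each row is therefore antisymmetric, and $(a_c)$ and $(b_c)$ take the same values with the same multiplicities.

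Modulo $3$, we have $k-i\equiv(j-k)-(n-1)$ and $i-j\equiv(j-k)+(n-1)$. The three cases in the definition of $b_{i,j}$ can thus be written as $j-k\equiv0$, $i-j\equiv n$ and $k-i\equiv-n$. These residues are distinct because $3\nmid n$. By symmetry, the functions $j-k$, $i-j$ and $k-i$ have the same distribution on $T_n$. It follows that
$$
\sum_cz^{a_c}=\sum_{i+j+k=n-1}z^{j-k}=z^{1-n}\,\frac{(1-z^n)(1-z^{n+1})}{(1-z)(1-z^2)}.
$$
This vanishes at every $m$th root of unity other than $1$. So the reduction of $(a_c)$ modulo $m$ is balanced.
\end{proof}

For $n=4$, for example, the rows are $(-3,2,-2,3)$, $(-1,0,1)$, $(-1,1)$ and $(0)$, and every residue modulo $5$ occurs twice.

If $m$ is a power of a prime $p\ge5$, the admissible sizes are those with $n\equiv0$ or $-1\pmod m$. Proposition~\ref{prop:explicit} raises the proportion obtained explicitly in \cite{C11} from $2/3$ to $5/6$. With Theorem~\ref{thm:exist}, a counterexample to Problem~\ref{prob:M} for such an $m$ must satisfy $m\mid n+1$, $3\mid n$ and $n<C_\varepsilon m^{4+\varepsilon}$.

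We have not determined the optimal threshold. For $n=\lambda m$ with $\lambda>0$ fixed, the logarithm of the main term $m^n\Gamma$ is $(\lambda-\frac12)m\log m+O(m)$. This lies far outside the range of Theorem~\ref{thm:llt}, so it is only heuristic evidence for a positive answer to the following question.

\begin{prob}
Is there an absolute constant $C$ such that, for every $m$, balanced Steinhaus triangles modulo $m$ exist for all admissible sizes $n\ge Cm$?
\end{prob}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}
\bibitem{Fr} D.~Freedman. Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product. \emph{Ann. Probab.}, 1:910--925, 1973.
\end{thebibliography}

\end{document}
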